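# The $E_8$ normal form of linear differential equations with arbitrary irregular singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima proved that an irreducible linear differential equation on $\mathbb P^1$ with unramified singularities reduces either to $u'=0$ or to a Fuchsian equation of a unique $E_8$-fundamental spectral type. We prove this for all irreducible equations, with arbitrary ramification and with Laplace transforms of arbitrary slopes. The $E_8$-type is computed from the formal data by Cremona reduction. We also prove that every irreducible equation is a limit of irreducible Fuchsian equations of the same rank and index of rigidity. Finally, the order of the $E_8$-type bounds the least rank attainable by twists, Möbius transformations and Laplace transforms alone.

## 1. Introduction

An *equation* of rank $n$ is a system $u'=A(x)u$ with $A\in M_n(\mathbb C(x))$, up to the gauge transformations $g[A]=gAg^{-1}+g'g^{-1}$ with $g\in GL_n(\mathbb C(x))$. It is *irreducible* if its differential module is simple, and *Fuchsian* if all its singularities are regular. Apparent singularities are not counted. We write $\operatorname{idx}M$ for the index of rigidity.

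The *parts* of a matrix $T$ are the nonzero numbers $\dim\ker(T-\xi)^i-\dim\ker(T-\xi)^{i-1}$, for $\xi\in\mathbb C$ and $i\ge1$. They form a partition of the size of $T$. The sum of their squares is the dimension of the centralizer of $T$.

The *spectral type* $\mathbf m=(m_{j\nu})$ of a Fuchsian equation lists the parts $m_{j1}\ge m_{j2}\ge\cdots$ of its local monodromies. Its *order* $\operatorname{ord}\mathbf m$ is the rank. An *$E_8$-type* is a triple of partitions of an integer $n$ of the form
$$(m_{11},m_{12}),\ (m_{21},m_{22},m_{23}),\ (m_{31},m_{32},\dots),\qquad m_{11}+m_{21}+m_{31}\le n .$$
These are Oshima's $E_8$-fundamental types, together with the multiples $g\cdot(33,222,1^6)$ for $g\ge2$. The multiples occur because we read types from monodromy rather than from residue matrices. The two conventions agree for non-resonant systems.

### Known results

- Oshima [O1, Theorem 3.1] classified the spectral types of irreducible **unramified** systems up to twists, Möbius transformations, confluences, unfoldings and Harnad duality. The trivial type and the $E_8$-fundamental types are a complete set of representatives. Harnad duality is the Laplace transform for systems of Poincaré rank at most one at $\infty$ that are regular singular elsewhere. The ramified case is left open at the end of [O1, §4.1].
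- Hiroe [H1] proved that irreducible **unramified** systems unfold to Fuchsian ones. Inaba [I] constructed unfoldings for singularities of generic ramified type. Kawakami [Kw] worked out ramified degenerations with four accessory parameters.
- Katz [Kz], and Deligne and Arinkin [A] in the irregular case, reduced every **rigid** irreducible equation to rank one. Finiteness of the reduced types with a given index of rigidity is due to Oshima [O2] in the Fuchsian case and to Hiroe–Oshima [HO] in the unramified case. Douçot [D1, D2] studied invariants and simplifications of ramified formal data.

### New results

In §2 we attach to every equation $M$ a finite multiset $\mu(M)$ of positive integers, computed from its formal data. For an unramified equation of rank $n$, it consists of the entries less than $n$ in its spectral type in the sense of [O1]. We use four operations on irreducible equations.

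- **(T)** Tensor product with any equation of rank one.
- **(M)** A Möbius transformation.
- **(L)** The Laplace transform $M\mapsto\widehat M$, that is, the Fourier transform of the minimal extension to $\mathbb A^1$. It is defined and irreducible unless $M$ is $u'=au$ with $a\in\mathbb C$.
- **(U)** Unfolding, and its inverse, confluence.

To define (U), let a *family* $M_t$ be a system $u'=P(x,t)u/f(x,t)$, where $P$ and $f$ are polynomial in $x$ and holomorphic for $t$ in a disc, and $f(\cdot,0)\ne0$. The family is *equimultiple* if $M_0$ is irreducible and, for all $t$ outside a countable set, $M_t$ is irreducible with $\mu(M_t)=\mu(M_0)$. An unfolding passes from $M_0$ to such an $M_t$.

The confluences of [O1] keep the entries of the spectral type, so (U) extends them. Equimultiple families have constant index of rigidity. Example 7.2 shows that constancy of the index alone would not give uniqueness in Theorem A.

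**Theorem A.** *Let $M$ be any irreducible equation.*

1. *The operations (T), (M), (L), (U) transform $M$ into $u'=0$ or into an irreducible Fuchsian equation whose spectral type is an $E_8$-type.*
2. *The resulting type $\mathcal U(M)$ is uniquely determined by $M$. Every $E_8$-type occurs.*
3. *The type $\mathcal U(M)$ is trivial exactly when $\operatorname{idx}M=2$. Otherwise the vector $\kappa(M)$ of (3.1) is Cremona equivalent to a unique reduced vector $(d;e_1,e_2,\dots)$, and*
$$\mathcal U(M)=(2d-e_1-e_2-e_3,\ d),\ \ (d-e_3,\ d-e_2,\ d-e_1),\ \ (e_4,e_5,\dots).$$

Thus $\mathcal U$ is a complete invariant once Fuchsian equations of the same spectral type are identified, as they are in [O1].

**Theorem B.** *Every irreducible equation is the member $M_0$ of an equimultiple family in which $M_t$ is Fuchsian for $t\neq0$.*

**Theorem C.** *Every irreducible equation $M$ can be transformed by (T), (M), (L) alone into an equation of rank at most $\operatorname{ord}\mathcal U(M)$. If $\operatorname{idx}M<0$, this is at most $6-3\operatorname{idx}M$. For each negative value of the index, all irreducible equations with that index reduce in this way to finitely many formal spectral types.*

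Formal spectral types are defined in §6. The rigid case of Theorem C is the theorem of Deligne and Arinkin.

**Sources of ideas.** The description of singularities by blow-ups along an anticanonical curve, with the Laplace transform exchanging two rulings and a Weyl group acting on the Picard lattice, is developed by Rains [R1, R2]. Hiroe [H2] relates the index of rigidity to singularities of spectral curves. Our way of moving infinitely near points apart is a variant of the Scott deformation used in [JS]. The two Laplace transforms in §5 are Oshima's map $\mathcal S^2$. The proofs do not rely on the main theorem of [O1].

## 2. The multiplicities of an equation

### Formal data

Let $c\in\mathbb P^1$, with local coordinate $z=x-c$ or $z=1/x$. By the Hukuhara–Turrittin–Levelt theorem, the formalization $M_c$ is a direct sum of direct images, under maps $z=w^r$, of connections $e^q\otimes R_q$. Here:

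- the *exponential factors* $q\in w^{-1}\mathbb C[w^{-1}]$ are taken up to Galois conjugacy;
- $r=r(q)$ is minimal;
- $R_q$ is regular singular, with monodromy $T_q$.

The *slope* of $q$ is its pole order in $z$, and the factor $0$ has slope $0$. List the factors, with conjugates and multiplicities, as $q_1,\dots,q_n$. The irregularity $\operatorname{Irr}M_c$ is the sum of their slopes.

Write $h^0$ for the dimension of the space of horizontal sections. If the finite set $\Sigma$ contains the singular points, then [BE]
$$\operatorname{idx}M=2n^2-\sum_{c\in\Sigma}\bigl(n^2+\operatorname{Irr}\operatorname{End}M_c-h^0(\operatorname{End}M_c)\bigr).\tag{2.1}$$

### The curve attached to an exponential factor

We consider smooth surfaces with function field $\mathbb C(x,y)$, carrying the form $\omega=d(y\,dx)$. Curves are identified with their strict transforms. For a blown-up point $P$, we write $E_P$ for the *total* transform of its exceptional curve.

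For an effective divisor $\mathbf k=\sum k_c\,c$, let $S_{\mathbf k}$ be the total space of $\Omega^1(\mathbf k)$ completed by a section $s_\infty$. Near the fibre $L_c$ it has coordinates $(z,\eta)$ with $y\,dx=\eta\,dz/z^{k_c}$. The form $\omega$ has no zeros, and its polar divisor is
$$D=2s_\infty+\sum k_cL_c .$$
After blowing up a point $P$ of the polar divisor, $\omega$ still has no zeros. The new polar divisor is the pullback of the old one minus $E_P$.

**Lemma 2.1.** *For each exponential factor $q$ at $c$, there is a unique curve $C_q$ on a blow-up of $S_{\mathbf k}$ having, near its general point, analytic coordinates $(w,v)$ with*
$$C_q=\{w=0\},\qquad z=w^r,\qquad y\,dx=dq(w)+v\,\frac{dw}{w}.\tag{2.2}$$
*It is reached by blowing up only points of the successive polar divisors. Non-conjugate factors give different curves. Whenever a curve has coordinates (2.2), the integer $r$ is minimal for $q$.*

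*Proof.* The formulas (2.2) make $\mathbb C(w,v)$ a cyclic extension of $\mathbb C(x,y)$ of degree $r$. Its automorphisms are
$$w\mapsto\zeta w,\qquad v\mapsto v+w\tfrac{d}{dw}\bigl(q(w)-q(\zeta w)\bigr)\qquad(\zeta^r=1).$$
For $\zeta\neq1$ the image of $v$ has a pole along $w=0$. So the valuation $\operatorname{ord}_w$ has $r$ distinct conjugates. Its ramification index and residue degree over its restriction $\nu_q$ to $\mathbb C(x,y)$ are therefore both $1$.

The valuation $\nu_q$ is divisorial. By Zariski's lemma, repeatedly blowing up its centre produces a curve $C_q$. The map from the $(w,v)$-plane is étale at a general point of $\{w=0\}$ and maps this line birationally to $C_q$. This gives the coordinates.

Since $\omega=dv\wedge dw/w$ has a pole along $C_q$, none of the centres was a point where $\omega$ is regular.

If $\nu_q=\nu_{\tilde q}$, then $r=\nu_q(z)$ is the same for both factors. After conjugation the two extensions to $\mathbb C(w,y)$ agree. Then $v-\tilde v$ has no pole, so $q=\tilde q$.

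Finally, for any curve with coordinates (2.2), the order of vanishing along it equals $(r/r(q))\nu_q$. This order takes the value $1$, so $r=r(q)$ and the curve is $C_q$. ∎

### Definition of the multiplicities

Fix $\Sigma$ and $\mathbf k$. Let $K^\circ$ be the set of points, proper or infinitely near, that must be blown up on $S_{\mathbf k}$ to obtain the curves $C_q$ of all factors of $M$ at points of $\Sigma$.

For every part $m$ of every $T_q$, choose a general point of $C_q$, all these points being distinct. Call them *terminal*. Through each take the branch $\gamma=\{v=\text{const}\}$, with weight $m$. Let $\Gamma$ be the weighted sum of the branches, and let $K$ consist of $K^\circ$ and the terminal points. Put
$$m_P=\operatorname{mult}_P\Gamma,\qquad \mu_{\mathbf k}(M)=\{m_P:P\in K\}\quad\text{(a multiset)}.$$

For $P\in K^\circ$, the number $\operatorname{mult}_P\gamma$ is the coefficient of $C_q$ in $E_P$. Hence $\mu_{\mathbf k}(M)$ depends only on the surface, the curves $C_q$ and the parts. After $K$ is blown up, $\Gamma$ misses the polar divisor. Therefore
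$$\sum_{P\in K}m_P=\Gamma\cdot D.\tag{2.3}$$

We allow zeros to be added to or removed from a multiset. A *flip* replaces one entry $m$ by $n-m$.

**Lemma 2.2.** *Increasing $k_c$ by one, for $c\in\Sigma$, changes $\mu_{\mathbf k}(M)$ by one flip.*

*Proof.* The new surface is obtained by blowing up $P=L_c\cap s_\infty$ and contracting $L_c$ to a point $P'$. Apart from $P$ and $P'$, the two sets $K$ agree. On the common blow-up the fibre is $E_P+E_{P'}$, and it meets $\Gamma$ with multiplicity $n$. So $m_P+m_{P'}=n$. ∎

Call $k\geq1$ *admissible* for $V=M_c$ if all slopes of $V$ are at most $k-1$. For $k_c=k$ admissible, the branches over $c$ lie in the affine $(z,\eta)$-plane:
$$z=w^r,\qquad \eta=\eta_q(w)+\lambda z^{k-1},\qquad \eta_q:=z^k\,dq/dz\in\mathbb C[w].\tag{2.4}$$
For each $q$, the constants $\lambda$ are distinct and avoid a finite set. Let $\eta_1,\dots,\eta_n$ be the corresponding Puiseux series in $z$, with conjugates and weights.

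Let $\mu_k(V)$ be the multiset of the $m_P$ over $c$. The proof of Lemma 2.2 gives $\mu_{k+1}(V)=\mu_k(V)\cup\{n\}$. At a nonsingular point all entries equal $n$.

**Definition.** The multiset $\mu(M)$ is obtained from $\mu_{\mathbf k}(M)$, with all $k_c$ admissible for $c\in\Sigma$, by deleting the entries equal to $n$. It does not depend on $\Sigma$ or $\mathbf k$.

If $V$ is unramified, the branches are graphs over the $z$-axis, and $K$ consists of the first $k$ points on each. The $j$-th points give the partition of $n$ defined by congruence of the $\eta_i$ modulo $z^j$. We call these the *level partitions*. They form the local spectral type of [O1].

**Lemma 2.3.** *For admissible $k$,*
$$\sum_{m\in\mu_k(V)}m=kn,\qquad \sum_{m\in\mu_k(V)}m^2=(k-1)n^2-\operatorname{Irr}\operatorname{End}V+h^0(\operatorname{End}V).$$
*Consequently, for admissible $\mathbf k$ and $N=\sum_{c\in\Sigma}k_c$,*
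$$\operatorname{idx}M=\sum_{m\in\mu_{\mathbf k}(M)}m^2-(N-2)n^2.\tag{2.5}$$

*Proof.* The first identity is (2.3) over $c$. For the second, take another choice $\Gamma'$ with different general constants $\lambda$. Noether's formula gives
$$\sum_{P\in K^\circ}m_P^2=\Gamma\cdot\Gamma'=\sum_{i,j}\operatorname{ord}_z(\eta_i-\eta'_j)=\sum_{i,j}\bigl(k-1-\operatorname{slope}(q_i-q_j)\bigr).$$
The terminal points contribute the sum of the squares of all parts, which is $h^0(\operatorname{End}V)$. Now (2.5) follows from (2.1). ∎

**Lemma 2.4.** *The multiset $\mu(M)$ is invariant under (M) and (T).*

*Proof.* A change of local coordinate preserves the form of (2.2), with $q$ replaced by its polar part in the new coordinate and $v$ by $v+O(w)$. This gives invariance under (M).

A twist by $du=\theta u$, with $\theta$ a rational 1-form, corresponds to the translation $y\,dx\mapsto y\,dx+\theta$. For large $\mathbf k$ this is an automorphism of $S_{\mathbf k}$. By (2.2) it carries each $C_q$ to the curve of the twisted factor. The twist multiplies $T_q$ by a scalar, so the parts are unchanged. ∎

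## 3. The Cremona class and the Laplace transform

Consider integer vectors $(d;e_1,e_2,\dots)$ with almost all $e_i=0$, with the quadratic form $d^2-\sum e_i^2$. The *quadratic transformation* at three entries $e_i,e_j,e_l$ adds $d-e_i-e_j-e_l$ to $d$ and to each of them. Quadratic transformations and permutations of the $e_i$ generate *Cremona equivalence*, written $\sim$.

A vector is *reduced* if $e_1\ge e_2\ge\cdots\ge0$ and $d\ge e_1+e_2+e_3$.

Any given equivalence involves finitely many coordinates. It lies in a Weyl group of type $E_R$, for some large $R$, with simple roots $(1;1,1,1,0,\dots)$ and $(0;\dots,0,-1,1,0,\dots)$. Reduced vectors lie in the closed fundamental chamber. Hence **each class contains at most one reduced vector** [Kac, Proposition 3.12]. When it exists, it is found by repeatedly transforming at the three largest entries.

For a multiset $\mu$ with sum $2n+2n'$, put
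$$[n;\mu]=(n+n';\,n,\,n',\,\mu).$$
The quadratic transformation at $n'$ and two entries $a,b$ of $\mu$ replaces $a,b$ by $n-b,n-a$. Therefore **an even number of flips preserves the class of $[n;\mu]$**.

Take $\Sigma\ni\infty$ and an admissible $\mathbf k$ supported on $\Sigma$, with $k_\infty\ge2$. With exponents denoting repetition, define
$$\kappa(M)=[\,n;\ \mu_{\mathbf k}(M)\cup\{n^{N-2}\}\,]=\bigl((N-1)n;\ n,\ (N-2)n,\ n^{N-2},\ \mu_{\mathbf k}(M)\bigr).\tag{3.1}$$
Increasing $N$ by one adds two entries $n$ to the multiset, which amounts to two flips. So the class of $\kappa(M)$ depends only on $n$ and $\mu(M)$. By (2.5),
$$\kappa(M)^2=-\operatorname{idx}M.$$

### Stationary phase

The *modified formal data* of $M$ are obtained by replacing, at each finite point, the matrix $T_0$ of the factor $q=0$ by its restriction to $\operatorname{im}(T_0-1)$. This deletes one part equal to $\dim\ker(T_0-1)$, if that number is nonzero.

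The *Legendre transform* $\hat q$ of a factor $q$ is a factor on the $y$-line, defined as follows.

- The factor $0$ at a finite point $c$ goes to $-cy$ at $\infty$.
- The factor $ax$ at $\infty$, with $a\in\mathbb C$, goes to $0$ at $y=a$.
- In all other cases, $\hat q$ is the polar part of $q-xy$ on the branch $y=dq/dx$, expressed in terms of $y$.

We use the stationary phase formula ([BE], [S]; see [D1, §§2–3] for this formulation):

> The Legendre transform is a bijection from the factors in the modified formal data of $M$ to those of $\widehat M$. Corresponding monodromy matrices have the same parts.

For a formal connection $V$ of rank $n$ with slopes $s_1,\dots,s_n$, put
$$\delta(V)=n+\operatorname{Irr}V-h^0(V),\qquad \beta(V)=\sum_i\max(s_i-1,0).$$
Stationary phase gives the usual rank formula
$$\operatorname{rank}\widehat M=\beta(M_\infty)+\sum_{c\ne\infty}\delta(M_c).\tag{3.2}$$
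Factors at finite points are sent to factors of slope at most $1$ at $\infty$.

**Lemma 3.1.** *Under the change of variables $(\hat x,\hat y)=(y,-x)$, we have $C_{\hat q}=C_q$.*

*Proof.* Use the coordinates (2.2).

If $c$ is finite and $q$ has pole order $s\ge0$ in $w$, then $1/y$ is $w^{r+s}$ times a unit. If $c=\infty$, write $q=ax+q^*$, where $q^*$ has no term in $x$ and has pole order $s\ne r$ in $w$. Then $y-a$ is $w^{r-s}$ times a unit.

Thus, near a general point of $C_q$, the relevant local coordinate on the $y$-line equals $\hat w^{\hat r}$, where $\hat r\ge1$ and $\hat w$ is $w$ times a unit. Write
$$-x\,dy=\varphi(\hat w,v)\,d\hat w/\hat w .$$
The differential of this form is $\omega$, which has exactly a simple pole along $C_q$. Hence $\partial\varphi/\partial v$ is a holomorphic unit, and the polar part of $\varphi$ is independent of $v$. It follows that
$$-x\,dy=dQ(\hat w)+\hat v\,d\hat w/\hat w ,$$
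where $Q\in\hat w^{-1}\mathbb C[\hat w^{-1}]$ and $(\hat w,\hat v)$ are coordinates. By Lemma 2.1, $C_q=C_Q$.

Since $-x\,dy=y\,dx-d(xy)$, the differential of $Q-(q-xy)$ has at most a logarithmic pole. So $Q-(q-xy)$ is holomorphic along $w=0$. In the two linear cases this gives $Q=-cy$ and $Q=0$ respectively.

In the other cases, the units above restrict to nonzero constants on $w=0$. The calculation is then valid in the $(w,v)$-plane near every point $(0,v)$. Setting $v=0$ gives $Q=\hat q$. ∎

**Proposition 3.2.** *The class of $\kappa(M)$ is invariant under (T), (M), (L), (U).*

*Proof.* The operations (T), (M), (U) preserve $n$ and $\mu(M)$. For (L), we work on
$$Y=S_{2\cdot\infty}=\mathbb P^1_x\times\mathbb P^1_y,\qquad D=2\{x=\infty\}+2\{y=\infty\}.$$
By Lemma 2.2, $\mu_{2\cdot\infty}(M)$ differs from $\mu_{\mathbf k}(M)$ by $N-2$ flips. Adjoining $N-2$ entries $n$ is another $N-2$ flips. Hence $\kappa(M)\sim[n;\mu_{2\cdot\infty}(M)]$.

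Let $\mu^Y(M)$ be defined like $\mu_{2\cdot\infty}(M)$, but from the modified formal data. At a finite $c\in\Sigma$, each branch passes through $(c,\infty)$ with multiplicity $r$. So this point has total multiplicity $n$ for the unmodified data. Its exceptional curve is the curve of the factor $0$. Deleting a part $m$ of $T_0$ therefore replaces the two entries $n,m$ by $n-m,0$. This is two flips. Hence
$$\kappa(M)\sim[n;\mu^Y(M)].$$

The change of variables $(x,y)\mapsto(y,-x)$ is an automorphism of $Y$. By Lemma 3.1 and stationary phase, $\mu^Y(M)=\mu^Y(\widehat M)$.

For the modified data we have $\Gamma\cdot\{x=\infty\}=n$ and $\Gamma\cdot\{y=\infty\}=\hat n$, the rank of $\widehat M$. By (2.3), $\mu^Y$ has sum $2n+2\hat n$. Therefore
$$\kappa(M)\sim(n+\hat n;\,n,\hat n,\mu^Y)\sim(n+\hat n;\,\hat n,n,\mu^Y)\sim\kappa(\widehat M).\qquad∎$$

## 4. Unfolding: proof of Theorem B

Discs in $t$ are shrunk without comment.

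**Proposition 4.1.** *Let $V$ be a formal connection of rank $n$, and let $k$ be admissible. The multiset $\mu_k(V)$ can be divided into $k$ partitions $\mathbf m_1,\dots,\mathbf m_k$ of $n$ for which there is a matrix*
$$B(z,t)=\frac{\Phi(z,t)}{\prod_{j=1}^k(z-a_j(t))}$$
*with the following properties. Here $\Phi$ is polynomial in $z$ of degree less than $k$, all data are holomorphic in $t$, and $a_j(0)=0$.*

1. *The system $u'=B(z,0)u$ is formally isomorphic to $V$.*
2. *For $t\ne0$ the $a_j(t)$ are distinct, and the residue at $a_j(t)$ is semisimple with parts $\mathbf m_j$.*
3. *For $t$ outside a countable set, no two eigenvalues of a residue differ by a nonzero integer.*
4. *The sum of the traces of the residues is constant.*

*If $V$ is unramified, the $\mathbf m_j$ can be taken to be the level partitions.*

*Proof.* **Step 1: a model for $V$.** For a factor $q$, let $J$ be the matrix of multiplication by $w$ in the $\mathbb C[z]$-basis $1,w,\dots,w^{r-1}$ of $\mathbb C[w]$. For constant matrices $\Lambda_q$ of the same sizes as the $T_q$, put
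$$\Phi_\Lambda=\bigoplus_q\bigl(\eta_q(J)\otimes I+z^{k-1}I\otimes\Lambda_q\bigr).$$
This is polynomial in $z$ of degree less than $k$.

Conjugation by $\operatorname{diag}(1,w,\dots,w^{r-1})$ turns $J$ into $w$ times a cyclic permutation matrix. So over $\mathbb C((w))$, the system $u'=z^{-k}\eta_q(J)u$ is gauge equivalent to
$$du=\bigl(\operatorname{diag}_{\zeta^r=1}(dq(\zeta w))+G\,dw/w\bigr)u$$
with $G$ constant. A logarithmic term does not change the exponential factors. Hence this system has the single factor $q$, with some scalar monodromy $\epsilon_q$.

It follows that $u'=z^{-k}\Phi_\Lambda u$ has the formal data $(q,\ \epsilon_q\exp(2\pi i r\Lambda_q))$. Choose $\Lambda_q^0$ with $\epsilon_q\exp(2\pi i r\Lambda^0_q)=T_q$, using one logarithm for each eigenvalue. Then $\Lambda^0_q$ has the same parts as $T_q$, and $z^{-k}\Phi_{\Lambda^0}$ is a model for $V$.

For a tuple $\mathbf m$ of $k$ partitions of $n$, let
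$$Z_{\mathbf m}\subset\mathbb C^k\times M_n(\mathbb C[z]_{<k})$$
be the set of $(a,\Phi)$ such that the $a_j$ are distinct and each $\Phi(a_j)$ is semisimple with parts $\mathbf m_j$. This set is constructible and stable under constant conjugation. Let $Z$ be the finite union of the $Z_{\mathbf m}$ over the tuples with entries $\mu_k(V)$. In the unramified case, use only the tuple of level partitions.

We will show that $(0,\Phi_{\Lambda^0})\in\overline Z$. In Steps 2 and 3, let each $\Lambda_q$ be semisimple, with the parts of $T_q$ and with general eigenvalues. Use these eigenvalues as the constants $\lambda$ in (2.4).

**Step 2: moving the points of $K$ apart.** Start with $\mathcal X=\mathbb C^2_{z,\eta}\times\Delta$ over a disc $\Delta$, and put $a_j=jt$. We treat the points $P\in K$ in an order in which they can be blown up. For each $P$ we choose a colour $j(P)\in\{1,\dots,k\}$ and blow up a section $s_P$ of $\mathcal X\to\Delta$ through $P$. Base changes $t\mapsto t^e$ are allowed. Let $\mathcal E_P$ be the total transform of the exceptional divisor.

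We maintain two conditions.

- **(i)** For $t\ne0$, the points $s_P(t)$ are distinct proper points of $\mathbb C^2$, and $s_P(t)$ lies on the line $z=a_{j(P)}(t)$.
- **(ii)** Each divisor $\mathcal D_j=\operatorname{div}(z-a_j)-\sum_{j(P)=j}\mathcal E_P$ is effective.

Blowing up a section keeps $\mathcal X\to\Delta$ smooth and commutes with base change. So the central fibre $X_0$ is the blow-up of $\mathbb C^2$ at the points treated so far. On $X_0$, the divisor $\sum_j\mathcal D_j$ restricts to $\operatorname{div}(z^k)-\sum E_P$, which is the polar divisor of $\omega$.

The next point $P$ lies on this polar divisor. It therefore lies on some $\mathcal D_j$, and we give it such a colour $j$.

No component of $\mathcal D_j$ lies in $X_0$. By (i), its fibre over $t\neq0$ is the strict transform of the line $z=a_j(t)$. Hence there is a curve germ through $P$ in $\mathcal D_j$ that is not contained in $X_0$ or in any previous $\mathcal E_Q$. After normalization and base change, this germ becomes a section $s_P$. It satisfies (i). Blowing it up preserves (ii), because $s_P\subset\mathcal D_j$.

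In the unramified case, give the points of level $j$ the colour $j$. This is allowed, since a new point of level $j$ lies on $\operatorname{div}(z)$ and on no $E_Q$ with $Q$ of level $j$.

**Step 3: deforming the branches.** After all of $K$ has been treated, the strict transform of each branch $\gamma$ misses every $\mathcal D_j$. Since $\mathcal X\to\Delta$ is a submersion, its parametrization extends to a map $\tilde\gamma(w,t)$ over $\Delta$. For small $(w,t)$ this map still misses every $\mathcal D_j$.

Let $z(w,t)$ and $\eta(w,t)$ be its coordinates. As $z(w,0)=w^r$, Weierstrass division shows that $\mathbb C\{w,t\}$ is free over $\mathbb C\{z,t\}$ with basis $1,\dots,w^{r-1}$. Let $\Psi_\gamma(z,t)$ be the matrix of multiplication by $\eta$. Then
$$\Psi_\gamma(z,0)=\eta_q(J)+\lambda z^{k-1}.$$

For small $t\neq0$, the matrix $\Psi_\gamma(a_j(t),t)$ is multiplication by $\eta$ on the finite subscheme $\{z(w,t)=a_j(t)\}$ of the $w$-disc. Because $\tilde\gamma$ misses $\mathcal D_j$, this subscheme is the divisor
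$$\sum_{j(P)=j}\tilde\gamma(\cdot,t)^*\mathcal E_P .$$
By (i) the summands have disjoint supports. On the summand of $P$, the function $\eta$ equals the constant $\eta(s_P(t))$ scheme-theoretically. These constants are distinct for distinct $P$ of colour $j$. The degree of that summand is independent of $t$, and at $t=0$ it is $\operatorname{mult}_P\gamma$.

Let $\Psi$ be the direct sum of the $\Psi_\gamma$, each repeated according to its weight. We have shown that $\Psi(a_j(t),t)$ is semisimple with parts $\{m_P:j(P)=j\}$.

Replace $\Psi$ by its remainder on division by $\prod_j(z-a_j(t))$. This changes neither its values at the $a_j(t)$ nor $\Psi(z,0)$, which is conjugate to $\Phi_\Lambda$ by a constant matrix. Hence $(0,\Phi_\Lambda)\in\overline Z$.

**Step 4: the given monodromy.** Add $\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_b)$ to each Jordan block of size $b$ of $\Lambda^0_q$, using the same small general numbers $\varepsilon_1,\varepsilon_2,\dots$ for all blocks. The result is semisimple, with the same parts and with general eigenvalues. So $\Lambda^0$ is a limit of tuples treated above, and $(0,\Phi_{\Lambda^0})\in\overline Z$.

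Curve selection gives a holomorphic arc $(a(t),\Phi(t))$ starting at this point and lying in one $Z_{\mathbf m}$ for $t\ne0$. This gives properties 1 and 2.

Let $R_j(t)$ be the residues, and multiply $\Phi$ by $1+\varepsilon t$. For an integer $l\ne0$ and a fixed $t_0\ne0$, the determinant
$$\det\bigl((1+\varepsilon t_0)\operatorname{ad}R_j(t_0)-l\bigr)$$
is a nonzero polynomial in $\varepsilon$. Choose $\varepsilon$ outside the roots of these countably many polynomials. Then none of the determinants vanishes identically in $t$, which gives property 3.

Finally, subtract $\tau(t)I/(z-a_1(t))$ from $B$, for a suitable holomorphic $\tau$ with $\tau(0)=0$. This gives property 4, because the sum of the traces of the residues is the coefficient of $z^{k-1}$ in $\operatorname{tr}\Phi$. ∎

**Lemma 4.2.** *In any family with $M_0$ irreducible, $M_t$ is irreducible for $t$ outside a countable set.*

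*Proof.* Fix $0<s<n$ and a degree bound $e$. A submodule of rank $s$ corresponds to a nonzero decomposable vector $\xi\in\bigwedge^s\mathbb C[x]^n$ whose covariant derivative is proportional to $\xi$ over $\mathbb C(x)$. For $\deg\xi\le e$, these conditions define a closed analytic subset of the product of $\Delta$ and a projective space. Its image in $\Delta$ is analytic and omits $0$, so it is discrete. Take the union over $s$ and $e$. ∎

**Proof of Theorem B.** After a Möbius transformation, assume that $\infty$ is nonsingular. For each $c$ in a finite set $\Sigma\subset\mathbb C$ containing the singularities, choose an admissible $k_c$ and take $B_c(z,t)$ from Proposition 4.1.

The formal isomorphisms with the systems $B_c(z,0)$ define lattices in the $M_c$. Together with the nonsingular lattices at the other points, they define a vector bundle on $\mathbb A^1$, which is trivial. So $M$ has a matrix $A_0$ with no finite poles outside $\Sigma$, such that
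$$A_0=g_c^0[B_c(z,0)],\qquad g_c^0\in GL_n(\mathbb C[[z]]).$$

At $\infty$, with $z=1/x$, the form $A_0dx$ has a pole of order at most $e$, for some $e\ge2$. The system has a meromorphic fundamental solution $U$ there. Choose $L\geq1$ so that $U^{-1}z^LM_n(\mathbb C[[z]])U$ consists of matrices without poles.

Let $\bar g_c$ be the truncation of $g_c^0$ modulo $z^{k_c}$. We introduce the following unknown matrix polynomials:

- $P(x)$, of degree at most $e-2$;
- $X_c$, of degree less than $k_c$ in $x-c$, with $g_c=(1+X_c)\bar g_c$;
- $X_\infty$, of degree less than $L+e$ in $1/x$, with $g_\infty=1+X_\infty$.

Write $\operatorname{pp}_c$ for the sum of the principal parts at the poles near $c$. By Cauchy's formula it depends holomorphically on parameters. Put
$$A=P+\sum_{c\in\Sigma}\operatorname{pp}_c\bigl(g_cB_c(\cdot,t)g_c^{-1}\bigr),$$
and, at $\infty$,
$$F=(A-g_\infty[A_0])\,dx\ \in\ z^{-e}M_n(\mathbb C[[z]])\,dz\big/z^LM_n(\mathbb C[[z]])\,dz .$$

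At the base point, where $t=0$, all $X$ vanish and $P$ is the polynomial part of $A_0$, we have $A=A_0$ and $F=0$. By property 4 and the residue theorem, $F$ takes values in the hyperplane $H=\{\operatorname{res}_\infty\operatorname{tr}=0\}$.

We claim that the derivative of $F$ in the unknowns maps onto $H$ at the base point. This derivative is
$$(\dot P,X_c,X_\infty)\longmapsto\Bigl(\dot P+\sum_c\operatorname{pp}_c[X_c,A_0]-X_\infty'-[X_\infty,A_0]\Bigr)dx .$$
A linear functional on the target has the form $\alpha\mapsto\operatorname{res}_\infty\operatorname{tr}(\phi\alpha)$, with $\phi=\sum_{i=-L}^{e-1}\phi_iz^i$. Suppose it kills the image.

- Varying $\dot P$ gives $\phi_i=0$ for $i>0$. So $\phi$ is polynomial in $x$.
- Varying $X_c$ and using the residue theorem shows that $[A_0,\phi]$ is holomorphic at $c$.
- Varying $X_\infty$ and integrating by parts shows that $(\phi'-[A_0,\phi])\,dx$ is holomorphic at $\infty$.

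Thus $(\phi'-[A_0,\phi])\,dx$ is holomorphic on $\mathbb P^1$, and so it vanishes. Then $\phi$ is an endomorphism of $M$, and it is scalar by irreducibility. This proves the claim.

The implicit function theorem now gives a family $A(x,t)$ with $A(x,0)=A_0$ and $F=0$. By the choice of $L$, the gauge transformation $(g_\infty U)^{-1}$ removes its singularity at $\infty$.

For $t\ne0$, its finite poles are simple, with residues conjugate to those of the $B_c$. So $M_t$ is Fuchsian. For $t$ outside a countable set, the residues are non-resonant, and the local monodromies have the same parts as the residues. Hence $\mu(M_t)=\mu(M)$. Lemma 4.2 gives irreducibility. ∎

## 5. Proof of Theorem A

The next lemma gives the two kinds of step in the Katz–Deligne–Arinkin algorithm.

**Lemma 5.1.** *Let $M$ be irreducible of rank $n\ge2$, with singularities in $\Sigma$. For $c\in\Sigma$, let $\ell_c$ be a formal connection of rank one, and put $V_c=M_c\otimes\ell_c$. The operations (T), (M), (L) lower the rank of $M$ in each of the following cases:*

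1. *$\beta(V_{c_0})+\sum_{c\ne c_0}\delta(V_c)<n$ for some $c_0\in\Sigma$;*
2. *$\sum_c\delta(V_c)<2n$.*

*In case 2, suppose also that $M$ and the $\ell_c$ are regular singular and that each $h^0(V_c)>0$. Then the result can be taken Fuchsian, with singular points indexed by a subset of $\Sigma$ and with no more parts at each point than $M$ has.*

*Proof.* In case 1, move $c_0$ to $\infty$. Twist by an equation of rank one that has the types $\ell_c$ at the finite points of $\Sigma$, no other finite singularities, and the exponential factor of $\ell_{c_0}$ at $\infty$. Then apply (3.2).

In case 2, arrange that $\infty\notin\Sigma$. Twist by an equation of rank one that has the types $\ell_c$ on $\Sigma$, no other finite singularities, and at most a regular singularity at $\infty$. The monodromy at $\infty$ is now scalar.

The Laplace transform has rank $\hat n=\sum\delta(V_c)<2n$ and slopes at most $1$ at $\infty$. Its only finite singularity is a regular one at $0$. The parts there are $n$ and $\hat n-n<n$, the latter being omitted if it is zero.

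The largest part $n$ is the dimension of an eigenspace. Twist by a power of $y$ to make its eigenvalue $1$, and apply (L) again. By (3.2), the rank becomes $\hat n-n<n$.

In the Fuchsian situation, stationary phase shows that the result is Fuchsian with scalar monodromy at $\infty$. A twist removes that singularity. At each point of $\Sigma$, one part was deleted and at most one was added. ∎

**Existence.** An equation of rank one is a twist of $u'=0$. So by Theorem B we may assume that $M$ is Fuchsian of rank $n\ge2$, with finite singular points $c_1,\dots,c_p$ and type $(m_{j\nu})$.

Twist by a general product $\prod(x-c_j)^{\alpha_j}$ and apply (L). The result has rank $pn$ and two singular points. At $0$ it is regular singular, with parts $(p-1)n$ and $n$. At $\infty$ it has the factors $-c_jy$, with parts $(m_{j\nu})_\nu$.

Unfold it using the level partitions, and remove the points with scalar monodromy by a twist. We obtain a Fuchsian equation of type
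$$((p-1)n,\,n),\quad(n^p),\quad(m_{j\nu})_{j,\nu}.$$
This has three singular points. Repeating the construction gives three singular points, of which the first has two parts and the second has three.

Now let $n$ and $(m_{j\nu})$ denote the current rank and type. If $n\ge2$ and $m_{11}+m_{21}+m_{31}>n$, choose regular singular $\ell_c$ with $h^0(V_c)$ equal to the largest part. Case 2 of Lemma 5.1 then lowers the rank without increasing the numbers of parts.

The process ends at rank one or with $m_{11}+m_{21}+m_{31}\le n$. In the latter case $n/2\le m_{11}<n$ and $m_{21}<n/2$. So the first two partitions have exactly two and three parts, and the type is an $E_8$-type.

**Uniqueness and the formula.** For an equation of $E_8$-type,
$$\kappa\sim(2n;n,n,n,(m_{j\nu}))\sim(n;(m_{j\nu})).$$
Apply the quadratic transformation at $m_{11},m_{12},m_{21}$. Then apply the one at $m_{11}-m_{21},\,m_{22},\,m_{23}$. The result is
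$$\bigl(m_{12};\ m_{12}-m_{23},\ m_{12}-m_{22},\ m_{12}-m_{21},\ m_{31},\ m_{32},\dots\bigr).\tag{5.1}$$
This vector is reduced, because $m_{12}-m_{21}\ge m_{31}$ and $d-e_1-e_2-e_3=m_{11}-m_{12}\ge0$. It determines the type by the formula in part 3 of the theorem.

By Proposition 3.2 and the uniqueness of reduced vectors, $M$ leads to at most one $E_8$-type. The index is invariant, and it equals $2$ for $u'=0$. For an $E_8$-type it is
$$\sum m_{j\nu}^2-n^2\le n(m_{11}+m_{21}+m_{31})-n^2\le0.$$
So the two outcomes exclude each other.

**Every $E_8$-type occurs.** Let $\mathbf m$ be an $E_8$-type, and let $g=\gcd(m_{j\nu})$. The associated vector $\alpha_{\mathbf m}$ of the star-shaped root lattice lies in the fundamental region. It is therefore a positive root [Kac, Theorem 5.4].

Choose very general eigenvalues $\xi_{j\nu}\in\mathbb C^*$ subject to $\prod\xi_{j\nu}^{m_{j\nu}/g}=e^{2\pi i/g}$. Then an integer array $\mathbf m'$ satisfies $\prod\xi_{j\nu}^{m'_{j\nu}}=1$ exactly when $\mathbf m'\in\mathbb Z\mathbf m$.

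By [CS, Theorem 1.1], a positive root that satisfies this relation, and is not a sum of two or more positive roots satisfying it, is realized by an irreducible tuple with product $1$ in the prescribed conjugacy classes. Apply this to the semisimple classes with eigenvalues $\xi_{j\nu}$ and multiplicities $m_{j\nu}$. The Riemann–Hilbert correspondence gives the required equation. ∎

## 6. Reduction without deformation: proof of Theorem C

Let $\delta_*(V)$ and $\beta_*(V)$ be the minima of $\delta(V\otimes\ell)$ and $\beta(V\otimes\ell)$ over formal connections $\ell$ of rank one. Both are nonnegative.

**Lemma 6.1.** *Let $k\ge4$ be admissible for $V$, and let $h_1\ge h_2\ge\cdots$ be the entries of $\mu_k(V)$. Then*
$$\sum_{i=1}^k(n-h_i)\ \ge\ \min\bigl(\delta_*(V),\ n+\beta_*(V),\ 2n\bigr).$$

*Proof.* Multiplicities do not increase under blow-up. So we can order $K$ as $P_1,P_2,\dots$ with $m_{P_i}=h_i$, each point coming after those to which it is infinitely near.

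*Claim.* If $h_{j-1}+h_j>n$, then $P_1,\dots,P_j$ are the first $j$ points of a graph $\eta=\sigma(z)$.

Suppose that $P_1,\dots,P_{i-1}$ are the first points of a graph, where $2\le i\le j$, and blow them up. The fibre $z=0$ becomes a reduced chain of curves, and $P_i$ is a proper point of this chain. The whole chain meets $\Gamma$ with multiplicity $n$, and its last component meets $\Gamma$ with multiplicity $h_{i-1}$. So the other components meet $\Gamma$ with total multiplicity $n-h_{i-1}<h_i$. Hence $P_i$ lies on the last component only, and it is the next point of a graph. This proves the claim.

For such a polynomial $\sigma$, apply Noether's formula to the graph of $\sigma+az^j$ with $a$ general. It gives
$$h_1+\dots+h_j=\sum_{i=1}^n\min\bigl(j,\operatorname{ord}_z(\eta_i-\sigma)\bigr).\tag{6.1}$$

Let $\ell$ be the connection $u'=-\sigma z^{-k}u$, and let $s_i$ be the slopes of $V\otimes\ell$. Then $\operatorname{ord}_z(\eta_i-\sigma)=k-1-s_i$, except possibly on one branch, where $s_i=0$ and the order is at least $k$. Let $m$ be the weight of that branch, or $0$ if there is none.

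A part of a matrix is at most the dimension of one of its eigenspaces. So, by changing the residue of $\ell$, we can arrange that $h^0(V\otimes\ell)\ge m$ without changing the slopes. There are three cases.

- If $h_{k-1}+h_k>n$, then (6.1) with $j=k$ gives
$$\sum_{i\le k}(n-h_i)=n+\sum s_i-m\ge\delta_*(V).$$
- If $h_{k-1}+h_k\le n<h_{k-3}+h_{k-2}$, then (6.1) with $j=k-2$ gives
$$\sum_{i\le k-2}(n-h_i)=\beta(V\otimes\ell)\ge\beta_*(V).$$
The last two terms of the full sum add at least $n$.
- If $h_{k-3}+h_{k-2}\le n$, the last four terms add up to at least $2n$. ∎

**Proof of Theorem C.** Replace $M$ by an equation of least rank $n$ obtainable by (T), (M), (L). We may assume that $n\ge2$.

Choose admissible $k_c\ge4$. By Proposition 4.1, each $\mu_{k_c}(M_c)$ divides into $k_c$ partitions of $n$. Together these form an $N$-tuple $\mathbf m=(m_{j\nu})$.

**Step 1: the tuple satisfies**
$$\sum_{j=1}^N(n-m_{j1})\ge2n.\tag{6.2}$$

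Suppose not. Let $b_c\geq 0$ be the contribution to the left side of the partitions belonging to $c$. Each $b_c$ is less than $2n$ and is at least the sum in Lemma 6.1. So for each $c$,
$$b_c\ge\delta_*(M_c)\qquad\text{or}\qquad b_c\ge n+\beta_*(M_c).$$
The second inequality holds for at most one point, since $\sum b_c<2n$. If it holds at $c_0$, then case 1 of Lemma 5.1 applies. If it holds nowhere, then case 2 applies. Both contradict the minimality of $n$.

It follows from (6.2) that
$$\sum m_{j\nu}^2\le n\sum_j m_{j1}\le(N-2)n^2.\tag{6.3}$$
In particular $\operatorname{idx}M\le0$.

**Step 2: the bound when $\operatorname{idx}M=0$.** Equality holds throughout (6.3). So the $j$-th partition has $l_j$ equal parts, and $\sum(1-1/l_j)=2$. The numbers $l_j>1$ form one of the lists
$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
Hence $n\le6g$, where $g=\gcd(m_{j\nu})$. This $g$ is the gcd of the coordinates of $\kappa(M)$, so it is an invariant of the class. The same argument applied to $\mathcal U(M)$ gives $\mathcal U(M)=g\cdot(33,222,1^6)$, which has order $6g$.

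**Step 3: the bound when $\operatorname{idx}M<0$.** Formula (3.1) is linear and injective in the array $(n;m_{j\nu})$.

Let $\rho_0$ be its value on the array with $n=1$, all $m_{j1}=1$, and all other entries zero. Let $\rho_{j\nu}$ be its value on the array whose only nonzero entries are $m_{j\nu}=-1$ and $m_{j,\nu+1}=1$. These vectors are linearly independent. They are real roots: this is clear for the $\rho_{j\nu}$, and $\rho_0\sim(1;1,1,1)$ by an even number of flips. Moreover
$$\kappa=n\rho_0+\sum_{j,\nu}\Bigl(\sum_{i>\nu}m_{ji}\Bigr)\rho_{j\nu},$$
$$\kappa\cdot\rho_0=(N-2)n-\sum_jm_{j1}\ge0,\qquad \kappa\cdot\rho_{j\nu}=m_{j\nu}-m_{j,\nu+1}\ge0 .$$

Apply to all these vectors a Weyl group element that makes $\kappa$ reduced. The roots $\rho$ with $\kappa\cdot\rho>0$ are then positive.

Since $\kappa^2>0$, the lattice $\kappa^\perp$ is negative definite. The real roots in it form a finite root system. The remaining $\rho$ are linearly independent, so they lie in some positive system of it. An element of its Weyl group therefore makes them positive, and this element fixes $\kappa$.

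We may thus assume that $\kappa=(d;e_1,e_2,\dots)$ is reduced and that all the $\rho$ are positive. The term $n\rho_0$ shows that some simple root has coefficient at least $n$ in $\kappa$. The coefficients of $\kappa$ are
$$d,\qquad d-e_1,\qquad 2d-e_1-e_2,\qquad 3d-e_1-\dots-e_i\quad(i\ge3).$$
The largest is $3d-e_1-e_2-e_3=\operatorname{ord}\mathcal U(M)$. Hence $n\le\operatorname{ord}\mathcal U(M)$.

Oshima proved that a tuple satisfying (6.2) with negative index has order at most $6-3\operatorname{idx}$ ([O2], recalled in [O1, §2.7]). Applying this to $\mathcal U(M)$ gives the numerical bound.

**Step 4: finiteness.** The *formal spectral type* of $M$ records the following data at each point where $\operatorname{End}M_c$ is nontrivial:

- the exponential factors, as a finite set with Galois action;
- the slopes of their differences;
- the parts of each $T_q$.

The positions of the points are forgotten. Any other singular point can be removed by a twist.

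Fix a negative index. The reduced rank $n$ is bounded. In (2.1), each recorded point contributes a positive integer, and these integers sum to $2n^2-\operatorname{idx}M$. This bounds the number of points and the slopes of all differences $q_i-q_j$. Those slopes lie in $\frac1{n!}\mathbb Z$. Hence only finitely many formal spectral types occur. ∎

## 7. Examples

**Example 7.1 (two ramified points).** Let $M$ be the direct image of $\exp(w^2+w^{-2})$ under $x=w^5$. It is irreducible of rank $5$, with slope $2/5$ at both $0$ and $\infty$.

At each point take $k=2$. The branch has orders $(5,3)$ in $(z,\eta)$, so $\mu_2=(3,2,1^5)$. Hence
$$\kappa(M)\sim(10;5,5,3,3,2,2,1^{10})\sim(7;3,2^4,1^{10}).$$
The last vector is reduced. Therefore $\operatorname{idx}M=-14$ and
$$\mathcal U(M)=(7,7),\ (5,5,4),\ (2,2,1^{10}).$$

**Example 7.2 (constant index is not enough).** Consider the family
$$A(x,t)=\frac{\operatorname{diag}\bigl(0,\ x,\ (x-t)/2,\ 1\bigr)}{x(x^2-t^2)}+\frac{\varepsilon R_1}{x-1}+\frac{\varepsilon R_2}{x-2},$$
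with $R_1,R_2$ general and $\varepsilon\neq0$ small.

At $t=0$, the monodromy at $x=j$, for $j=1,2$, is $1+2\pi i\varepsilon\,U_j^{-1}R_jU_j+O(\varepsilon^2)$ for fixed diagonal matrices $U_j$. These two matrices generate $M_4(\mathbb C)$, so $M_0$ is irreducible. By Lemma 4.2, so is $M_t$ for $t$ outside a countable set.

The points $1,2,\infty$ each have parts $1^4$. For very general $t$, the points $0,t,-t$ each have parts $(2,1,1)$. For $t=0$, the origin is unramified with level partitions $(3,1),\,1^4,\,1^4$. Thus
$$\kappa(M_t)\sim(12;8,4,2^3,1^{18})\sim(10;6,2^3,1^{18}),$$
$$\kappa(M_0)\sim(12;8,4,3,1^{21})\sim(9;5,1^{22}).$$
Both equations have index $-34$, but
$$\mathcal U(M_t)=(10,10),(8,8,4),(2,1^{18}),\qquad \mathcal U(M_0)=(11,9),(8,8,4),(1^{20}).$$
So uniqueness would fail, even for unramified equations, if (U) allowed every family with constant index of rigidity.
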